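# CONSISTENT ESTIMATION OF MARKOV NEIGHBORHOODS WITHOUT THE POSITIVITY ASSUMPTION

Claude

*Autonomous unpublished manuscript*

Csiszár and Talata proved that their Pseudo-Bayesian Information Criterion (PIC) consistently estimates the basic neighborhood of a strictly positive Markov random field on $\mathbb Z^d$. We extend their theorem to fields with forbidden patterns. For every Markov random field, PIC eventually almost surely does not overestimate. It selects a Markov neighborhood of least cardinality if the field is irreducible and each allowed pattern is observed often enough. This covers all positive fields, all hard-core Gibbs distributions, stationary or not, and all stationary pure phases under arbitrary constraints. The candidate neighborhoods are limited only by the requirement that they be observed. For $d\ge2$ the result does not extend to all ergodic fields, for PIC or for any other estimator. If a term depending on the radius is added to the penalty, the criterion finds a minimal Markov neighborhood of every ergodic field if and only if that term is unbounded.

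**1. Introduction.** This paper concerns Markov random fields on $\mathbb Z^d$ whose finite-dimensional distributions may have zeros. Many standard models are of this kind, among them the hard-core lattice gas, random proper colorings, and the dimer and six-vertex models. For background on Gibbs distributions see [9].

The statistical problem is to determine, from one realization observed on growing regions $\Lambda_n$, which sites govern the conditional distribution at a given site. Csiszár and Talata [6] did this by minimizing PIC, a penalized form of Besag's pseudo-likelihood [4]. They proved strong consistency for strictly positive fields, with candidate neighborhoods of radius $o(\log^{1/(2d)}|\Lambda_n|)$. Positivity enters each part of their proof. It also guarantees that there is a single minimal Markov neighborhood, which is false in general.

Earlier, Ji and Seymour [10] had proved weak consistency of a similar criterion for finitely many candidates. Talata [15] later gave a likelihood ratio estimator computable in nearly linear time, and Löcherbach and Orlandi [12] treated variable neighborhoods. Without positivity, the closest results are the following two. Peres and Shields [14] estimate the range of a stationary ergodic field by testing conditional independence on growing squares; for Markov chains see also [13]. They estimate a radius rather than a neighborhood, and do not use an information criterion. Leonardi and Carvalho [11] use the PIC penalty, but they observe $n$ independent copies of the field, admit $o(\log n)$ candidate sites, and assume that intersections of Markov neighborhoods are Markov. Parameter estimation from one sample under hard constraints, with known interaction structure, is studied in [5, 8].

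Our main result, Theorem 2.1, replaces positivity by an irreducibility condition and contains the theorem of [6] as a special case. It needs no growth condition on the radius, provided the margin of the observation window is as wide as the candidates. It is natural to ask whether PIC is consistent for every ergodic field. Theorem 2.2 shows that it is not, however slowly the radius grows, and determines which radius terms in the penalty repair it. Theorem 2.3 treats the Markov property for all finite regions by a different estimator. There the alphabet may be countable, and the only assumption on the sample is that each allowed pattern is seen infinitely often.

The main tool is a bound on the maximum pseudo-likelihood that holds for every Markov random field. As in [6], we split the sample into sieves of conditionally independent sites, following Besag [3]. For a neighborhood with $k$ sites this loses a factor of order $k$, which is too much when $k$ is of order $\log|\Lambda_n|$. We reduce the loss to $k/\log k$ by using sieves that depend on the sample, together with a graph coloring theorem of Alon, Krivelevich and Sudakov [2].

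Section 2 gives the definitions and states the theorems. Section 3 proves the bound just mentioned. Overestimation is ruled out in Section 4 and underestimation in Section 5. Section 6 contains the counterexample, Section 7 the proof of Theorem 2.3, and Section 8 some comments. Auxiliary facts are collected in the Appendix.

**2. Notation and statement of the main results.** Let $X=\{X(i):i\in\mathbb Z^d\}$ be a random field with alphabet $A$. Except in Theorem 2.3, $A$ is finite and $q=|A|\ge2$. Logarithms are natural. We write $B_R$ for the cube $\{i:\|i\|\le R\}$ in the maximum norm, and $V^i=V+i$. A *neighborhood* is a finite, possibly empty, set $\Gamma=-\Gamma$ with $0\notin\Gamma$. Its cardinality is even. Its *radius* $r(\Gamma)$ is the least $R\ge0$ with $\Gamma\subseteq B_R$.

A *block* is an element $a\in A^V$ with $V$ finite, and $x(V^i)=a$ means that $x(i+u)=a(u)$ for all $u\in V$. The block is *admissible* if $\operatorname{Prob}\{X(V^i)=a\}>0$ for some $i$. Let $\Omega$ be the set of configurations all of whose blocks are admissible. This set is closed and translation invariant, it contains $X$ almost surely, and every admissible block extends to one of its elements.

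We call $X$ a *Markov random field* if there are an integer $\ell$ and stochastic matrices $Q_\Delta$ such that, for all finite $\Delta$ and all $i$,
$$\operatorname{Prob}\{X(\Delta^i)=a\mid X(\mathbb Z^d\setminus\Delta^i)\}=Q_\Delta\big(a\mid X((\partial\Delta)^i)\big)\quad\text{a.s.},\tag{2.1}$$
where $\partial\Delta=(\Delta+B_\ell)\setminus\Delta$. Neither positivity nor stationarity is assumed, and "ergodic" will mean stationary and ergodic. For positive fields this is the notion used in [6], by Lemma 2.1 there.

For $x\in\Omega$ we abbreviate $Q_\Delta(\cdot\mid x(\partial\Delta))$ to $Q_\Delta(\cdot\mid x)$. By (2.1), if $x\in\Omega$ and $y$ agrees with $x$ off $\Delta$, then
$$y\in\Omega\iff Q_\Delta(y(\Delta)\mid x)>0.\tag{2.2}$$

A finite set $V$ disjoint from $\Delta$ *shields* $\Delta$ if $Q_\Delta(\cdot\mid x)$ depends on $x\in\Omega$ only through $b=x(V)$. We then denote this distribution by $Q_\Delta(\cdot\mid b)$. A *Markov neighborhood* is a neighborhood that shields $\{0\}$. Let $k_0$ be the least cardinality of a Markov neighborhood, and call those with $k_0$ sites *smallest*. There may be several. For example, if $d=1$ and $X(i)=(Y_i,\dots,Y_{i+3})$ with independent fair bits $Y_i$, then both $\{\pm1\}$ and $\{\pm2\}$ are smallest. A Markov neighborhood contained in all the others, if there is one, is the *basic neighborhood*.

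The field is observed on finite regions $\Lambda_1\subset\Lambda_2\subset\cdots$. The inclusions are strict, so $|\Lambda_n|\ge n$. Put $L_n=\log|\Lambda_n|$. We fix nonempty *windows* $\bar\Lambda_n$ and integers $r_n\to\infty$ such that
$$\bar\Lambda_n+B_{r_n}\subseteq\Lambda_n,\qquad |\{m\le n:\bar\Lambda_{m-1}\not\subseteq\bar\Lambda_m\}|=O(L_n).\tag{2.3}$$
The *candidates* at time $n$ are all neighborhoods of radius at most $r_n$. Note that $|B_{r_n}|\le|\Lambda_n|$.

The setting of [6] satisfies (2.3) for large $n$. There the window is $\Lambda_n$ less a margin of width $L_n^{1/(2d)}$, and it can fail to increase only when the integer part of that width changes. Much larger radii are also allowed, for instance $\Lambda_n=B_n$, $\bar\Lambda_n=B_{\lfloor\sqrt n\rfloor}$ and $r_n=n-\lfloor\sqrt n\rfloor$.

The maximum pseudo-likelihood of a candidate $\Gamma$ is
$$\mathrm{MPL}_\Gamma=\max_{Q'}\prod_{i\in\bar\Lambda_n}Q'(X(i)\mid X(\Gamma^i)),$$
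where $Q'$ runs over all stochastic matrices from $A^\Gamma$ to $A$.

DEFINITION 2.1. Given a nondecreasing function $\rho\ge0$ on the nonnegative integers, let
$$w(\Gamma)=q^{|\Gamma|}+\rho(r(\Gamma)),\qquad \mathrm{PIC}_\Gamma=-\log\mathrm{MPL}_\Gamma+w(\Gamma)L_n .$$
We call $w(\Gamma)$ the *weight* of $\Gamma$. The estimator $\widehat\Gamma_n$ is the candidate minimizing $\mathrm{PIC}_\Gamma$, with ties broken by any fixed rule.

The criterion of [6] is the case $\rho=0$. For $a\in A^V$ put $N_n(a)=|\{i\in\bar\Lambda_n:X(V^i)=a\}|$.

DEFINITION 2.2. The field is *irreducible* if any two admissible blocks on the same set extend to elements of $\Omega$ that differ at only finitely many sites. The sample is *rich* if $N_n(a)/L_n\to\infty$ almost surely for every admissible block $a$.

A statement holds *eventually almost surely* if, with probability 1, it fails for only finitely many $n$.

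THEOREM 2.1. *Let $\rho=0$.*

(a) *For every Markov random field, $|\widehat\Gamma_n|\le k_0$ eventually almost surely.*

(b) *If the field is irreducible and the sample is rich, then $\widehat\Gamma_n$ is a smallest Markov neighborhood eventually almost surely.*

PROOF. Part (a) follows from Proposition 4.1(a), and part (b) then follows from Proposition 5.1. □

REMARK. The proof allows the penalty to be multiplied by any $c>2/3$, and by any $c>0$ if $\log r_n=o(L_n)$.

The hypotheses are easy to check in the usual models. Say that the field has the *filling property* if for every admissible $a\in A^V$ there is a finite $\Delta\supseteq V$ such that each $x\in\Omega$ agrees off $\Delta$ with some $y\in\Omega$ having $y(V)=a$. A letter is *safe* if writing it at any set of sites maps $\Omega$ into itself. The next lemma is proved in the Appendix.

LEMMA 2.1. *Consider a Markov random field, and suppose that $|\bar\Lambda_n|/L_n\to\infty$.*

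(i) *If the field has the filling property, it is irreducible and the sample is rich.*

(ii) *If there is a safe letter, the field has the filling property and a basic neighborhood.*

(iii) *If the field is ergodic and the windows are cubes centered at $0$, the sample is rich.*

(iv) *If the field is stationary with trivial tail $\sigma$-field, it is ergodic and irreducible.*

COROLLARY 2.1. *Let $\rho=0$ and $|\bar\Lambda_n|/L_n\to\infty$. Then $\widehat\Gamma_n$ is a smallest Markov neighborhood eventually almost surely in each of the following cases:*

(a) *the field has the filling property;*

(b) *the field is stationary with trivial tail, and the windows are centered cubes.*

*If there is a safe letter, $\widehat\Gamma_n$ equals the basic neighborhood eventually almost surely.*

PROOF. Combine Theorem 2.1 and Lemma 2.1. □

In a positive field every letter is safe, so the last assertion contains Theorem 2.1 of [6]. It applies equally to every Gibbs distribution of the hard-core or Widom–Rowlinson model. Case (a) includes proper colorings with at least $2d+1$ colors. Case (b) covers every stationary extremal Gibbs distribution of a translation-invariant finite-range model, whatever its constraints.

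THEOREM 2.2. (a) *Let $\rho$ be unbounded. For every Markov random field with a rich sample, $\widehat\Gamma_n$ is eventually almost surely a Markov neighborhood of least weight, and hence minimal under inclusion.*

(b) *Let $\rho$ be bounded and $d\ge2$. For any regions, windows and radii as in (2.3), there is a binary ergodic Markov random field for which, almost surely, $\widehat\Gamma_n$ fails to be a Markov neighborhood for infinitely many $n$.*

(c) *Let $d\ge2$. No estimator based on $X(\Lambda_n)$ is eventually almost surely a smallest Markov neighborhood for every binary ergodic Markov random field.*

PROOF. For unbounded $\rho$, only finitely many neighborhoods have weight below a given bound. So (a) follows from Propositions 4.1(b) and 5.1. Parts (b) and (c) are proved in Section 6. □

Thus, for $d\ge2$ and centered cubic windows with $|\bar\Lambda_n|/L_n\to\infty$, *the criterion is consistent for all ergodic Markov random fields if and only if $\rho$ is unbounded.*

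Under hard constraints the one-site conditional distributions need not reveal the whole interaction. Call $\Gamma$ a *global Markov neighborhood* if $(\Delta+\Gamma)\setminus\Delta$ shields $\Delta$ for every finite $\Delta$. For positive fields the two notions coincide. Call the sample *recurrent* if, almost surely, every admissible block occurs at infinitely many positions inside $\bigcup_n\Lambda_n$. This is weaker than richness. By the mean ergodic theorem, it holds for ergodic fields whenever $\bigcup_n\Lambda_n$ contains arbitrarily large cubes.

THEOREM 2.3. *Let $A$ be finite or countable, and let $\Lambda_n$ be any increasing finite regions. There is an estimator based on $X(\Lambda_n)$ with the following property. For every Markov random field with a recurrent sample, it eventually almost surely equals a fixed global Markov neighborhood that is minimal under inclusion.*

PROOF. This follows from Proposition 7.1. □

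**3. The typicality result.** Fix a smallest Markov neighborhood $\Gamma_0$, and write $\Gamma^+=\Gamma\cup\Gamma_0$. We consider only $n$ so large that $\Gamma_0$ is a candidate. For a neighborhood $\Gamma$ and a finite set $T$, let
$$G(\Gamma,T)=\max_{Q'}\sum_{i\in T}\log\frac{Q'(X(i)\mid X(\Gamma^i))}{Q_{\{0\}}(X(i)\mid X(\Gamma_0^i))},\qquad G_n(\Gamma)=G(\Gamma,\bar\Lambda_n).$$
By (2.2), the denominators are almost surely at least some constant $p_{\min}>0$. The quantity $G(\Gamma,T)$ is nondecreasing in $\Gamma$ and subadditive over disjoint sets $T$.

We call $X(\Gamma^i)$ the *context* of $i$. Let $N_T(b)$ be the number of sites of $T$ with context $b$, and let $\hat p_{T,b}$ be the empirical distribution of the letters at those sites. If $\Gamma$ is Markov, then, with $p_b=Q_{\{0\}}(\cdot\mid b)$ and $D$ denoting information divergence,
$$G(\Gamma,T)=\sum_{b:\,N_T(b)>0}N_T(b)\,D(\hat p_{T,b}\|p_b)\ge0.\tag{3.1}$$
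Hence, for any candidate $\Gamma$ and any Markov candidate $\Gamma'$,
$$\mathrm{PIC}_\Gamma-\mathrm{PIC}_{\Gamma'}\ge(w(\Gamma)-w(\Gamma'))L_n-G_n(\Gamma).\tag{3.2}$$

PROPOSITION 3.1. *For every Markov random field and every $\varepsilon>0$, eventually almost surely all candidates $\Gamma$ satisfy*
$$G_n(\Gamma)\le\frac{k(k+k_0+2)}4\log|B_{r(\Gamma)}|+\varepsilon q^kL_n,\qquad k=|\Gamma|.\tag{3.3}$$

For disjoint finite sets $\Delta$ and $V$, call $S\subseteq\mathbb Z^d$ a *$(\Delta,V)$-sieve* if $\Delta^j\cap(\Delta\cup V)^i=\emptyset$ for all distinct $i,j\in S$. A *$\Gamma$-sieve* is a $(\{0\},\Gamma)$-sieve, that is, a set no two points of which differ by an element of $\Gamma$.

LEMMA 3.1. (i) *The lattice can be partitioned into at most $|\Delta|\,|\Delta\cup V|+1$ sets that are $(\Delta,V)$-sieves. For a neighborhood $\Gamma$, it can be partitioned into at most $|\Gamma|/2+1$ sets that are $\Gamma$-sieves.*

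(ii) *Let $V$ shield $\Delta$, and let $S$ be a $(\Delta,V)$-sieve. Given $X$ off $\Delta+S$, the blocks $X(V^i)$, $i\in S$, are determined, and the blocks $X(\Delta^i)$, $i\in S$, are independent with distributions $Q_\Delta(\cdot\mid X(V^i))$.*

PROOF. (i) Let $\Xi$ consist of the nonzero elements of $(\Delta\cup V)-\Delta$ and their negatives. Join two sites if their difference lies in $\Xi$. The sieves are the independent sets of this graph. Each site has $|\Xi|/2$ lexicographically smaller neighbors, so every finite set can be colored greedily with $|\Xi|/2+1$ colors. By compactness, so can $\mathbb Z^d$. In the second case $\Xi=\Gamma$.

(ii) For $i\in S$, the set $V^i$ misses $\Delta+S$. The conditional distribution of $X(\Delta^i)$ given all other sites, including those of the other $\Delta^j$, is $Q_\Delta(\cdot\mid X(V^i))$. This is a function of $X$ off $\Delta+S$, so the claim follows by successive conditioning. □

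LEMMA 3.2. *Eventually almost surely, (3.3) holds for all candidates with $k\le\sqrt{L_n}$.*

PROOF. Fix $0<\lambda<1$. By (2.3), the indices $n$ with $j-1<L_n\le j$ split into $O(j)$ runs, along each of which the windows increase. Fix such a run $I$ and a neighborhood $\Gamma$ with $k\le\sqrt j$ and $h=\lceil\log|B_{r(\Gamma)}|\rceil\le j$. Partition the lattice into at most $\chi=(k+k_0+2)/2$ sets that are $\Gamma^+$-sieves, and let $S$ be one of them.

Condition on $X$ off $S$. For each $b\in A^{\Gamma^+}$, list the sites of $S$ with context $b$ in the order in which they enter the windows of the run. By Lemma 3.1, the letters at these sites form i.i.d. sequences of length at most $e^j$, independent for different $b$. So (3.1) and Lemma A.2 give
$$\mathrm E\exp\Big(\lambda\max_{n\in I}G(\Gamma^+,S\cap\bar\Lambda_n)\Big)\le(C_\lambda j)^{q^{k+k_0}}.$$
Therefore the maximum exceeds
$$t=\lambda^{-1}\big(hk/2+5\log j+q^{k+k_0}\log(C_\lambda j)\big)$$
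with probability at most $e^{-hk/2}j^{-5}$.

At most $e^{hk/2}$ neighborhoods have given values of $k$ and $h$. There are $O(j^3)$ choices of $k$, $h$, the run and the index of the sieve. The total probability is thus $O(j^{-2})$, and the Borel–Cantelli lemma applies. By monotonicity and subadditivity, eventually almost surely all candidates in question satisfy
$$G_n(\Gamma)\le\chi t\le\frac{\chi k}2\log|B_{r(\Gamma)}|+(\lambda^{-1}-1)\frac{\chi k}2L_n+O\big(q^k\sqrt{L_n}\log L_n\big),$$
uniformly in $\Gamma$. Since $\chi k/q^k$ is bounded, (3.3) follows on taking $\lambda$ close to 1. □

LEMMA 3.3. *There is a constant $C$ such that, eventually almost surely,*
$$G_n(\Gamma)\le Cq^k\,k/\log k$$
*for all Markov candidates $\Gamma$ with $k=|\Gamma|\ge\sqrt{L_n}$.*

PROOF. Fix $n$ and such a $\Gamma$; we may assume that $k$ is large. Let $m=\lfloor\sqrt k\rfloor$, and obtain $F$ from $\Gamma$ by deleting any $m$ sites.

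Call $v\in\Gamma$ *popular* if $|\Gamma\cap(\Gamma+v)|\ge3m$. In that case $-v$ is popular too, and $|F\cap(F+v)|\ge m$. Call $f\in A^F$ *exceptional* if, for some popular $v$,
$$f(u)=f(u-v)\qquad\text{for all }u\in F\cap(F+v).\tag{3.4}$$
A block satisfying (3.4) is determined by its values on $F\setminus(F+v)$. So there are at most $kq^{k-2m}$ exceptional blocks.

Join two sites of $\bar\Lambda_n$ if their difference is an unpopular element of $\Gamma$. This graph has degrees at most $k$. If two neighbors $i+u$ and $i+v$ of $i$ are joined, then $u\in\Gamma\cap(\Gamma+v)$. Hence the neighbors of any site span at most $3mk/2\le\frac32k^{3/2}$ edges. By Lemma A.3, the graph has a proper coloring with at most $C_0k/\log k$ colors, where $C_0$ is an absolute constant.

To each nonexceptional $f$ assign the partition of $\bar\Lambda_n$ into these color classes. To each exceptional $f$ assign a partition of $\bar\Lambda_n$ into at most $k/2+1$ sets that are $\Gamma$-sieves. For large $k$, the number of pairs $(f,S)$, with $S$ a class of the partition assigned to $f$, is at most
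$$q^{k-m}\frac{C_0k}{\log k}+kq^{k-2m}\Big(\frac k2+1\Big)\le2C_0\,q^{k-m}\frac k{\log k}\le q^k.\tag{3.5}$$
For such a pair and any configuration $x\in A^{\mathbb Z^d}$, put
$$T(x)=\{i\in S:x(F^i)=f\}.$$
As $(f,S)$ varies, the sets $T(X)$ partition $\bar\Lambda_n$.

*Each $T(x)$ is a $\Gamma$-sieve.* This is clear for exceptional $f$. Otherwise, suppose that $i$ and $i+v$ belong to $T(x)$, with $v\in\Gamma$. They have the same color, so $v$ is popular. Also $f(u)=x(i+u)=f(u-v)$ for all $u\in F\cap(F+v)$. Thus $f$ is exceptional, a contradiction.

*For each set $T$, the event $\{T(X)=T\}$ depends only on $X$ off $T$.* Indeed, let $y$ agree with $x$ off $T(x)$. For $i\in T(x)$ the set $F^i$ misses the sieve $T(x)$, and so $T(y)\supseteq T(x)$. Then $x$ agrees with $y$ off $T(y)$, and the same argument gives $T(x)\supseteq T(y)$.

We may therefore apply Lemma 3.1(ii) on each event $\{T(X)=T\}$. The sites of $T$ have at most $q^m$ different contexts, because these all equal $f$ on $F$. By (3.1) and Lemma A.1,
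$$\mathrm E\exp\big(\tfrac12G(\Gamma,T(X))\big)\le2^{(q-1)q^m},$$
and hence
$$\operatorname{Prob}\{G(\Gamma,T(X))>2q^{m+1}\}\le\exp(-q^m).$$
If none of these events occurs, subadditivity and (3.5) give the claim with $C=4C_0q$.

There are at most $|\Lambda_n|^k\le e^{k^3}$ candidates with $k$ sites. For large $n$, the probability that the claim fails for one of them is at most
$$\exp\big(k^3+k\log q-q^{\lfloor\sqrt k\rfloor}\big)\le e^{-3k^2}\le|\Lambda_n|^{-2}e^{-k^2}.$$
This is summable over $k$ and $n$. □

PROOF OF PROPOSITION 3.1. Lemma 3.2 covers $k\le\sqrt{L_n}$. For $\sqrt{L_n}<k\le2L_n$, Lemma 3.3 applied to $\Gamma^+$ gives
$$G_n(\Gamma)\le G_n(\Gamma^+)=O(q^kL_n/\log L_n).$$
For $k>2L_n$ we have $q^k>|\Lambda_n|$, and so $G_n(\Gamma)\le|\Lambda_n|\log(1/p_{\min})=O(q^k)$. Both bounds are at most $\varepsilon q^kL_n$ for large $n$. □

**4. The overestimation.** This section needs neither irreducibility nor richness.

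PROPOSITION 4.1. (a) *Eventually almost surely, all candidates with $|\Gamma|>k_0$ satisfy*
$$\mathrm{PIC}_\Gamma-\mathrm{PIC}_{\Gamma_0}\ge\Big(\tfrac18q^{|\Gamma|}+\rho(r(\Gamma))-\rho(r(\Gamma_0))\Big)L_n .$$

(b) *If $\rho$ is unbounded and $w_0$ is the least weight of a Markov neighborhood, then $w(\widehat\Gamma_n)\le w_0$ eventually almost surely.*

PROOF. (a) The number $k=|\Gamma|$ is even and at least $k_0+2$. Hence
$$\frac{k(k+k_0+2)}4\le\frac{k^2}2\le\frac{q^k}2,\qquad q^k-q^{k_0}\ge\frac34q^k.$$
Since $\log|B_{r(\Gamma)}|\le L_n$, Proposition 3.1 gives $G_n(\Gamma)\le(\frac12+\varepsilon)q^kL_n$. Take $\varepsilon=1/8$ and use (3.2).

(b) Let $\Gamma'$ be a Markov neighborhood of weight $w_0$. By (3.2) and Proposition 3.1 with $\varepsilon=1/2$, eventually almost surely all candidates satisfy
$$\mathrm{PIC}_\Gamma-\mathrm{PIC}_{\Gamma'}\ge\Big(\frac{q^k}2-\frac{k(k+k_0+2)}4+\rho(r(\Gamma))-w_0\Big)L_n .$$
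The coefficient is positive for all $\Gamma$ outside a finite family. For each member of that family, Proposition 3.1 gives $\limsup G_n(\Gamma)/L_n\le0$ almost surely. So (3.2) also excludes the members with $w(\Gamma)>w_0$. □

**5. The underestimation.**

PROPOSITION 5.1. *Suppose that the sample is rich. Let $\mathcal N$ be a finite family of non-Markov neighborhoods or, if the field is irreducible, the family of all non-Markov neighborhoods with at most $k_0$ sites. Then $\widehat\Gamma_n\notin\mathcal N$ eventually almost surely.*

A *conflict* for $\Gamma$ is a pair of admissible blocks $b,b'\in A^{\Gamma^+}$ that agree on $\Gamma$ and have $p_b\ne p_{b'}$. A conflict exists exactly when $\Gamma$ is not Markov. In that case let $M_n(\Gamma)$ be the maximum of $\min\{N_n(b),N_n(b')\}$ over all conflicts. The distributions $Q_{\{0\}}(\cdot\mid x)$, $x\in\Omega$, are finite in number. Let $\delta>0$ be the least $\ell_1$-distance between two distinct ones.

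LEMMA 5.1. *For every non-Markov neighborhood $\Gamma$,*
$$G_n(\Gamma)\le2G_n(\Gamma^+)-\delta^2M_n(\Gamma)/8.$$

PROOF. Write $\hat p_b$ for $\hat p_{\bar\Lambda_n,b}$, and $b(\Gamma)$ for the restriction of $b\in A^{\Gamma^+}$ to $\Gamma$. Summing over the blocks that occur, we have
$$G_n(\Gamma^+)-G_n(\Gamma)=\sum_bN_n(b)D(\hat p_b\|\hat p_{b(\Gamma)}).$$
Add (3.1) for $\Gamma^+$ and apply Pinsker's inequality to get
$$2G_n(\Gamma^+)-G_n(\Gamma)\ge\frac12\sum_bN_n(b)\Big(\|p_b-\hat p_b\|_1^2+\|\hat p_b-\hat p_{b(\Gamma)}\|_1^2\Big).$$
This proves the claim if $M_n(\Gamma)=0$. Otherwise keep only the terms of a conflict $b,b'$ attaining $M_n(\Gamma)$. Since $b(\Gamma)=b'(\Gamma)$, the four distances add up to at least $\|p_b-p_{b'}\|_1\ge\delta$. Their squares therefore add up to at least $\delta^2/4$. □

Richness controls $M_n(\Gamma)$ for each fixed $\Gamma$. The next two lemmas make this control uniform over candidates whose sites may be arbitrarily far apart. A *witness* is a triple $(x,y,\Delta)$ such that $x,y\in\Omega$ agree off the finite set $\Delta$ and $Q_{\{0\}}(\cdot\mid x)\ne Q_{\{0\}}(\cdot\mid y)$.

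LEMMA 5.2. *If the field is irreducible, there are finitely many witnesses such that every non-Markov neighborhood with at most $k_0$ sites misses the set $\Delta$ of one of them.*

PROOF. Regard these neighborhoods as points of the compact space $\{0,1\}^{\mathbb Z^d}$. They form a closed set. Indeed, the limit of a convergent sequence of them is a neighborhood with at most $k_0$ sites. It is contained in all but finitely many terms of the sequence, so it is not Markov.

For each of these neighborhoods $\Gamma$, take a conflict and extend its two blocks by irreducibility. Let $\Delta$ be the set where the extensions differ. This gives a witness with $\Delta\cap\Gamma=\emptyset$. Missing a given finite set is an open condition, so finitely many of these witnesses suffice. □

LEMMA 5.3. *Let the sample be rich and let $(x,y,\Delta)$ be a witness. Almost surely, $M_n(\Gamma)/L_n\to\infty$ uniformly over the candidates with $|\Gamma|\le k_0$ and $\Gamma\cap\Delta=\emptyset$.*

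PROOF. Put $U=(\partial\Delta\cup\Gamma_0)\setminus\Delta$ and $z=x(U)=y(U)$. The set $U$ shields $\Delta$. By (2.2), the distribution $Q_\Delta(\cdot\mid z)$ gives each of $x(\Delta)$ and $y(\Delta)$ probability at least some $\theta>0$.

For each $\Gamma$ as in the statement, partition the lattice into $(\Delta,U\cup\Gamma)$-sieves. By Lemma 3.1 we need at most $\chi=|\Delta|(|\Delta|+|U|+k_0)+1$ of them, a number independent of $\Gamma$. For a sieve $S$ and $a\in A^\Gamma$, let
$$T=\{i\in S\cap\bar\Lambda_n:X(U^i)=z,\ X(\Gamma^i)=a\}.$$
Let $T_x$ and $T_y$ be the subsets on which $X(\Delta^i)$ equals $x(\Delta)$ and $y(\Delta)$, respectively.

Given $X$ off $\Delta+S$, the set $T$ is determined. Each of $|T_x|$ and $|T_y|$ is then binomial, with $|T|$ trials and success probability at least $\theta$. With $K=8(k_0+2)/\theta$, the Chernoff bound yields
$$\operatorname{Prob}\big\{|T|\ge KL_n,\ \min(|T_x|,|T_y|)<\theta|T|/2\big\}\le2|\Lambda_n|^{-k_0-2}.$$
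There are $O(|\Lambda_n|^{k_0})$ triples $(\Gamma,S,a)$, so eventually almost surely none of these events occurs.

For every $\Gamma$, some pair $(S,a)$ has $|T|\ge N_n(z)/(\chi q^{k_0})$. By richness, this lower bound eventually exceeds $KL_n$. Since $\Gamma_0\subseteq U\cup\Delta$, all sites of $T_x$ have the same $\Gamma^+$-context, equal to $a$ on $\Gamma$ and to $x$ on $\Gamma_0$. The same holds for $T_y$, with $y$ in place of $x$. These two contexts form a conflict, and hence
$$M_n(\Gamma)\ge\frac{\theta N_n(z)}{2\chi q^{k_0}}.$$
The right-hand side does not depend on $\Gamma$, and richness completes the proof. □

PROOF OF PROPOSITION 5.1. Almost surely, $M_n(\Gamma)/L_n\to\infty$ uniformly over the candidates in $\mathcal N$. For finite $\mathcal N$ this follows from richness, and in the other case from Lemmas 5.2 and 5.3. The cardinalities $|\Gamma^+|$ are bounded on $\mathcal N$, so Proposition 3.1 gives $G_n(\Gamma^+)=O(L_n)$ uniformly. By Lemma 5.1, $G_n(\Gamma)/L_n\to-\infty$ uniformly. Now (3.2) shows that, eventually almost surely, $\mathrm{PIC}_\Gamma>\mathrm{PIC}_{\Gamma_0}$ for all candidates in $\mathcal N$. □

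**6. The counterexample.** Let $d\ge2$, let $e_1,e_2$ be the first two unit vectors, and fix an integer $m\ge1$. Let $Z$ be a field of fair bits that is constant on each coset of $\mathbb Zme_1$ and independent on different cosets. Let $U$ be uniform on $[0,1)$ and independent of $Z$. For $0<\alpha<1$, put $Y(t)=1$ if the fractional part of $U+t\alpha$ is less than $1/2$, and $Y(t)=0$ otherwise. Let $P_\alpha$ be the distribution of the stationary field
$$X(i)=Y(i_1)+Z(i)\pmod2 .$$
Denote by $\mathcal B_m$ the family of neighborhoods with $|\Gamma|\le2$ or $r(\Gamma)<m$.

PROPOSITION 6.1. *If $\alpha$ is a dyadic rational, $P_\alpha$ is an ergodic Markov random field with $k_0=2$. If $\alpha$ is irrational, $P_\alpha$ is an ergodic Markov random field with no Markov neighborhood in $\mathcal B_m$.*

PROOF. The field satisfies
$$X(i)=X(i+me_1)+X(i+e_2)+X(i+me_1+e_2)\pmod2 .$$
Apply this identity to the sites of a finite set $\Delta$ in decreasing lexicographic order. It determines $X(\Delta)$ from $X(\partial\Delta)$, with $\ell=m$, by the same rule for all translates. So (2.1) holds, and $\Gamma$ is Markov exactly when $x(\Gamma)$ determines $x(0)$ on $\Omega$.

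The process $Y$ is ergodic. For irrational $\alpha$ it is a factor of an irrational rotation. For $\alpha=a/2^s$ with $a$ odd, it depends only on $\lfloor2^sU\rfloor$ and is a factor of a cyclic permutation. Translation by $e_2$ fixes $Y$ and acts ergodically on $Z$. Hence an invariant event is almost surely determined by $Y$, and is therefore trivial.

Suppose that $\Gamma$ contains no multiple of $me_1$. Flipping $Z$ on the coset of $0$ preserves the distribution, and it changes $X(0)$ but not $X(\Gamma)$. So $\Gamma$ is not Markov. This applies to the empty set and to every $\Gamma$ of radius less than $m$.

If $\alpha=a/2^s$, then $X(m2^se_1)=X(0)$, and thus $k_0=2$. Finally, let $\alpha$ be irrational and $\Gamma=\{\pm te_1\}$ with $t\ne0$. As $U$ ranges over a short interval around $1/2$, the values $Y(\pm t)$ stay constant, while $Y(0)$ takes both values with positive probability. So $\Gamma$ is not Markov. □

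We now use a category argument, in the spirit of Dembo and Peres [7].

LEMMA 6.1. *Let $\widetilde\Gamma_n$ be any estimator based on $X(\Lambda_n)$, and suppose that $P_\alpha\{\widetilde\Gamma_n\in\mathcal B_m\}\to1$ for every dyadic $\alpha$. Then there is an irrational $\alpha$ such that, $P_\alpha$-almost surely, $\widetilde\Gamma_n\in\mathcal B_m$ for infinitely many $n$.*

PROOF. The probability of an event involving finitely many sites is continuous in $\alpha$, as one sees by using the same $U$ and $Z$ for all $\alpha$. Hence the sets
$$O_N=\big\{\alpha:P_\alpha\{\widetilde\Gamma_n\in\mathcal B_m\}>1-2^{-N}\text{ for some }n\ge N\big\}$$
are open. They contain the dyadic rationals, so they are dense. By Baire's theorem, some irrational $\alpha$ lies in all of them. Apply the Borel–Cantelli lemma along the corresponding indices $n$. □

PROOF OF THEOREM 2.2(b) AND (c). For (b), choose $m$ with $\rho(m)>\sup\rho-1$, and let $\alpha$ be dyadic. A candidate outside $\mathcal B_m$ has $|\Gamma|\ge4>k_0$ and $r(\Gamma)\ge m$. The coefficient in Proposition 4.1(a) is then at least $q^4/8-1>0$. Thus $\widehat\Gamma_n\in\mathcal B_m$ eventually almost surely. Lemma 6.1 and Proposition 6.1 now give the required field.

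For (c), take $m=1$. An estimator with the stated property would satisfy the hypothesis of Lemma 6.1, since $k_0=2$ for dyadic $\alpha$. It would therefore fail for some irrational $\alpha$. □

**7. The global Markov neighborhoods.** Here $A$ may be countable; Lemma 3.1 remains valid. Like Peres and Shields [14], we test conditional independence on all finite regions. Each test is scaled by its own number of observations, so no lower bound on pattern frequencies is needed.

A *probe* is a quadruple $(\Delta,a,V,b)$, where $\Delta\ni0$ and $V$ are disjoint finite sets, $a\in A^\Delta$ and $b\in A^V$. Number the probes $m=1,2,\dots$. For the $m$th probe put $\chi_m=|\Delta|\,|\Delta\cup V|+1$. A site $i$ is *counted* at time $n$ if $(\Delta\cup V)^i\subseteq\Lambda_n$ and $X(V^i)=b$. Let $N=N_{m,n}$ be the number of counted sites, and let $\hat p$ be the proportion of them with $X(\Delta^i)=a$. Define
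$$I_{m,n}=\Big\{p\in\mathbb R:|p-\hat p|\le2\sqrt{\chi_m\log(m\chi_mN)/N}\Big\},$$
with $I_{m,n}=\mathbb R$ if $N=0$. At each time, only finitely many probes have $N>0$.

Two probes are *$\Gamma$-equivalent* if they have the same $\Delta$ and $a$, both their sets $V$ contain $(\Delta+\Gamma)\setminus\Delta$, and their blocks $b$ agree on that set. The neighborhood $\Gamma$ is *accepted* if the intervals of any two $\Gamma$-equivalent probes intersect.

Order the neighborhoods by radius, then by cardinality, then by any fixed rule. Let $\Gamma_n^*$ be the first accepted one. It exists, because a neighborhood with no translate inside $\Lambda_n$ is accepted.

PROPOSITION 7.1. *If the sample is recurrent, then eventually almost surely $\Gamma^*_n$ is the first global Markov neighborhood in this order. That neighborhood is minimal under inclusion.*

PROOF. Call a probe *valid* if $V$ shields $\Delta$ and $b$ is admissible, and in that case put $p_m=Q_\Delta(a\mid b)$. For a valid probe, $b$ extends to an admissible block on $\Delta\cup V$, so recurrence gives $N_{m,n}\to\infty$. We claim that, eventually almost surely,
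$$p_m\in I_{m,n}\quad\text{for all valid probes.}\tag{7.1}$$

For a valid probe, partition the lattice into at most $\chi_m$ sets that are $(\Delta,V)$-sieves. In each sieve $S$, list the sites in the order in which they become counted, with ties broken lexicographically. This list is determined by $X$ off $\Delta+S$. Let $W_s$ be the sum of $\mathbb I\{X(\Delta^i)=a\}-p_m$ over its first $s$ sites, if there are that many. By Lemma 3.1 and Hoeffding's inequality,
$$\operatorname{Prob}\big\{|W_s|>\sqrt{s\log(m\chi_ms)}\big\}\le2(m\chi_ms)^{-2}.$$
The sum over $m$, $S$ and $s$ converges, so almost surely only finitely many of these events occur.

If none occurs for probe $m$, summing over the sieves and applying the Cauchy–Schwarz inequality gives
$$N|\hat p-p_m|\le\sqrt{\chi_mN\log(m\chi_mN)}$$
whenever $N>0$. For each of the finitely many other probes, the same bound holds up to an additive constant. The factor 2 in the definition of $I_{m,n}$ absorbs this constant once $N$ is large. This proves (7.1).

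Let $\Gamma$ be a global Markov neighborhood. Two $\Gamma$-equivalent probes with positive counts are almost surely valid, and they have the same $p_m$. So $\Gamma$ is accepted whenever (7.1) holds.

Suppose that $\Gamma$ is not a global Markov neighborhood. Then there are $\Delta\ni0$, $a\in A^\Delta$, and $x,y\in\Omega$ agreeing on $(\Delta+\Gamma)\setminus\Delta$, with $Q_\Delta(a\mid x)\ne Q_\Delta(a\mid y)$. Put $V=\partial\Delta\cup((\Delta+\Gamma)\setminus\Delta)$. The probes $(\Delta,a,V,x(V))$ and $(\Delta,a,V,y(V))$ are valid and $\Gamma$-equivalent. Their intervals shrink to different points, so $\Gamma$ is eventually rejected.

A global Markov neighborhood exists, namely $B_\ell\setminus\{0\}$. The first one has finitely many predecessors, and these include all neighborhoods it properly contains. Both assertions follow. □

REMARK. Recurrence cannot be dropped from Theorem 2.3. For $d\ge2$ and $t\ge1$, let
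$$X(i)=(\mathbb I\{i_1=0\},\dots,\mathbb I\{i_d=0\},\xi(i)),$$
where the $\xi(i)$ are fair bits, independent except that $\xi(0)=\xi(te_1)$ with probability $2/3$. The indicators in a finite region can be read from its boundary, and they mark the origin. So (2.1) holds with $\ell=t$, and every Markov neighborhood contains $te_1$. The distributions for different $t$ have the same null sets. If an estimator stabilized at a Markov neighborhood under each of them, its limit would contain $te_1$ for all $t$, which is impossible.

**8. Discussion.** Positivity plays no role in the overestimation part of the theorem of [6]: Proposition 3.1 holds for every Markov random field and all observable candidates. In the underestimation part it serves two purposes. It makes every admissible block appear often, and it prevents distant sites from substituting for nearby ones. Richness and irreducibility take over these two roles. Section 6 shows that such substitution does occur in nearly periodic fields. For the class of all ergodic fields, a neighborhood minimal under inclusion can be estimated, while one of least cardinality cannot.

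Irreducibility is sufficient for the consistency of the original PIC, but it is not necessary. For the randomly shifted checkerboard, only the empty neighborhood fails to be Markov, so Proposition 5.1 applies although the field is not irreducible. We have not characterized the individual ergodic fields for which the original PIC is consistent, and our negative results concern only $d\ge2$. The question raised in [6] of computing the PIC minimizer efficiently is not addressed here.

## APPENDIX

PROOF OF LEMMA 2.1. (i) Irreducibility is immediate. Given an admissible block $a$, take $\Delta$ from the filling property. By (2.2), each of the finitely many distributions $Q_\Delta(\cdot\mid x)$, $x\in\Omega$, gives the extensions of $a$ probability at least some $\theta>0$. Partition the lattice into a finite number $\chi$ of $(\Delta,\partial\Delta)$-sieves. One of them contains at least $|\bar\Lambda_n|/\chi$ sites of the window. By Lemma 3.1 and the Chernoff bound,
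$$\operatorname{Prob}\{N_n(a)<\theta|\bar\Lambda_n|/(2\chi)\}\le\exp(-\theta|\bar\Lambda_n|/(8\chi)).$$
Since $|\bar\Lambda_n|/L_n\to\infty$, this is summable, and richness follows.

(ii) Let $o$ be safe, let $a\in A^V$ be admissible, and let $x\in\Omega$. Write $o$ throughout $V\cup\partial V$ in $x$, obtaining $x'\in\Omega$. The configuration equal to $a$ on $V$ and to $o$ elsewhere is also in $\Omega$, and it agrees with $x'$ on $\partial V$. Hence $Q_V(a\mid x')>0$, and by (2.2) inserting $a$ into $x'$ gives an element of $\Omega$. This is the filling property.

Next let $\Gamma_1$ and $\Gamma_2$ be Markov. In $x\in\Omega$, write $o$ first off $\Gamma_1$ and then off $\Gamma_2$. Neither step changes $Q_{\{0\}}(\cdot\mid x)$, and the result depends only on $x(\Gamma_1\cap\Gamma_2)$. So $\Gamma_1\cap\Gamma_2$ is Markov, and a smallest Markov neighborhood is basic.

(iii) By the pointwise ergodic theorem for cubes, $N_n(a)/|\bar\Lambda_n|$ converges almost surely to the probability of $a$, which is positive.

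(iv) For a stationary field, every invariant event agrees almost surely with a tail event (see [9], Chapter 14). This gives ergodicity. Let $a,b\in A^V$ be admissible. By backward martingale convergence, their conditional probabilities given $X$ off $B_R$ tend almost surely to their unconditional probabilities, which are positive. So for some $B_R\supseteq V$ and $x\in\Omega$, the distribution $Q_{B_R}(\cdot\mid x)$ charges both an extension of $a$ and an extension of $b$. Insert these into $x$ and use (2.2). □

In the next two lemmas, $D_N=D(\hat p_N\|p)$, where $\hat p_N$ is the empirical distribution of the first $N$ terms of an i.i.d. sequence with distribution $p$ on $A$. We read $ND_N$ as $0$ for $N=0$.

LEMMA A.1 (Agrawal [1]). *For all $p$, all $N$ and $0\le\lambda<1$,*
$$\mathrm E\exp(\lambda ND_N)\le(1-\lambda)^{-(q-1)}.$$

LEMMA A.2. *For $0<\lambda<1$ there is a constant $C_\lambda\ge1$, depending only on $\lambda$ and $q$, such that*
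$$\mathrm E\max_{N\le e^j}\exp(\lambda ND_N)\le C_\lambda j,\qquad j\ge1.$$

PROOF. Let $\beta=\lambda^{-1/2}>1$, and let $M\ge1$ be an integer. The $\hat p_N$ form a backward martingale. By convexity, the variables $\exp(\lambda MD_N)$, $N\ge M$, form a backward submartingale. Doob's $L^\beta$ inequality gives
$$\mathrm E\max_{M\le N\le\beta M}e^{\lambda ND_N}\le\mathrm E\sup_{N\ge M}\big(e^{\lambda MD_N}\big)^\beta\le\Big(\frac\beta{\beta-1}\Big)^\beta\,\mathrm E\,e^{\sqrt\lambda MD_M}.$$
The last expectation is bounded by Lemma A.1. The integers in $[1,e^j]$ are covered by $O(j)$ ranges of the form $[M,\beta M]$. □

LEMMA A.3 (Alon, Krivelevich and Sudakov [2]). *There is an absolute constant $c$ with the following property. Let $2\le g\le k^2$. If a finite graph has maximum degree at most $k$, and the neighbors of each vertex span at most $k^2/g$ edges, then its chromatic number is at most $ck/\log g$.*
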